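\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Ktau}{K^{\tau}}
\newcommand{\Dtau}{D^{\tau}}
\newcommand{\mh}{-\tfrac12}

\newcommand{\hov}[2]{\draw[white,line width=5pt] (#1-.25,#2)--(#1+.25,#2);
  \draw[thick] (#1-.3,#2)--(#1+.3,#2);}
\newcommand{\vov}[2]{\draw[white,line width=5pt] (#1,#2-.25)--(#1,#2+.25);
  \draw[thick] (#1,#2-.3)--(#1,#2+.3);}
\newcommand{\drawT}{%
  \draw[thick,rounded corners] (-.5,1)--(3,1)--(3,2)--(0,2)--(0,-2)--(3,-2)--(3,-1)--(-.5,-1);
  \draw[thick,rounded corners] (-.5,3)--(1,3)--(1,-3)--(-.5,-3);
  \draw[thick,rounded corners] (-.5,4)--(2,4)--(2,-4)--(-.5,-4);
  \hov{1}{1}\hov{2}{1}\hov{1}{-1}\hov{2}{-1}
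  \vov{0}{1}\vov{0}{-1}\vov{1}{2}\vov{2}{2}\vov{1}{-2}\vov{2}{-2}
  \draw[dotted] (-.5,-4.6)--(-.5,4.6);}
\newcommand{\drawC}{%
  \draw[thick,rounded corners] (-.5,3)--(-1,3)--(-1,-2)--(-2,-2)--(-2,4)--(-.5,4);
  \draw[thick,rounded corners] (-.5,-1)--(-3,-1)--(-3,-3)--(-.5,-3);
  \draw[thick,rounded corners] (-.5,1)--(-4,1)--(-4,-4)--(-.5,-4);}

\title[Khovanov homology under genus $2$ mutation]{Khovanov homology under genus $2$ mutation:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite showed by computer
that genus 2 mutation can change the Khovanov homology of a knot. We give a
short proof that uses only the definition of the Khovanov complex. The two
knots have 14-crossing diagrams whose all-zero states consist of six circles,
and we examine a single bidegree. For one knot, a sign picked up on going
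around a triangle forces the group to vanish. For the other, there is an
explicit cocycle of infinite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov \cite{Kh} refined the Jones polynomial of a knot $K$ to a family of
abelian groups $\Kh^{i,j}(K)$. A natural test of such a refinement is its
behavior under operations that the Jones polynomial cannot see. The classical
one is Conway mutation, and Kotelskiy, Watson and Zibrowius recently proved
that it preserves the reduced Khovanov homology of a knot over every field
\cite{KWZ}.

This paper concerns a more general operation. Let $F\subset S^3$ be a closed
surface of genus 2 which misses $K$. Cutting $S^3$ along $F$ and regluing by
the hyperelliptic involution $\tau$ produces a knot $\Ktau$, called a
\emph{genus 2 mutant}, or \emph{$(2,0)$-mutant}, of $K$. We need only the case
where $F$ bounds a handlebody containing $K$. Then $\tau$ extends over the
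handlebody, and $\Ktau=\tau(K)$.

Our purpose is to give an elementary proof of the theorem of Dunfield,
Garoufalidis, Shumakovitch and Thistlethwaite \cite[Thm.~1.3]{DGST}, in the
following form.

\begin{theorem}\label{thm.main}
Genus 2 mutation can change the Khovanov homology of a knot. Specifically, the
knots $K$ and $\Ktau$ of Figure~\ref{fig.pair} are $(2,0)$-mutants, and
\[
\Kh^{-5,-9}(K)=0,\qquad\text{whereas}\qquad
\operatorname{rank}\Kh^{-5,-9}(\Ktau)\geq 1 .
\]
The same is true of reduced Khovanov homology in bidegree $(-5,-8)$.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.58]
  \drawC\drawT
  \vov{-1}{1}\vov{-1}{-1}\hov{-2}{1}\hov{-2}{-1}
  \begin{scope}[xshift=10cm]
    \begin{scope}[yscale=-1]\drawC\end{scope}
    \drawT
    \hov{-1}{1}\hov{-1}{-1}\vov{-2}{1}\vov{-2}{-1}
  \end{scope}
\end{tikzpicture}
\caption{The diagrams $D$ of $K$ (left) and $\Dtau$ of $\Ktau$ (right).
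Coordinates are given in Section~\ref{sub.diagrams}.}\label{fig.pair}
\end{figure}

Together with the next statement, this also recovers \cite[Prop.~1.6]{DGST}.

\begin{proposition}\label{prop.same}
The knots $K$ and $\Ktau$ have equal signature and volume, and equal colored
Jones, HOMFLY-PT and Kauffman polynomials.
\end{proposition}

The knots are not new: they are the pair $14^n_{22185}$, $14^n_{22589}$ of
\cite{DGST}. Attaching catalogue numbers to a diagram requires the catalogue.
We do this in Section~\ref{sub.names} by elimination from the published
census, and not by an isotopy to the drawings in \cite{DGST}. That is the only
place where machine data enters, and neither Theorem~\ref{thm.main} nor
Proposition~\ref{prop.same} depends on it.

Here is how the proof relates to earlier work. In \cite{DGST}, the homology of
both knots is computed with the program \texttt{KhoHo}. Moore and Starkston
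\cite{MS} extend the pair to an infinite family by exact sequences, with the
initial cases again done by computer. Wehrli \cite{We} has an easy example of
Conway mutant \emph{links} with different Khovanov homology, but these are not
genus 2 mutants \cite[Sec.~3.5]{MR}. We know of no earlier proof of the
theorem that avoids a machine computation. The description of the pair by
cabling one string of a tangle comes from \cite{DGST} (see also \cite{MR}),
and its description as two discs joined by a band comes from Stoimenow and
Tanaka \cite{ST}.

What makes a hand proof possible is that both knots have semi-adequate diagrams
and already differ in the third lowest quantum degree. Reading near-extreme
Khovanov groups from the all-zero state is an established technique, as is the
link between odd cycles in that state and the prime 2; see \cite{AP,PSa,PSi},
and \cite{Ch} for recent calculations in homological degree two. The interlaced
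pairs of chords used below are the ``mixed'' or ``intertwined'' edges in the
formulas of Dasbach and Lin \cite{DL} and Stoimenow \cite{St} for the third
coefficient of the Jones polynomial. That coefficient only counts them. In the
Khovanov complex each one imposes a linear relation, and for $K$ these
relations close up to give $\lambda=-\lambda$.

\section{The topology of the example}

In this section we define the two knots, check that they are mutants, and
record their all-zero states.

\subsection{The diagrams}\label{sub.diagrams}
Let $T$ be the tangle drawn in the half-plane $x\geq\mh$ by the three polygonal
arcs with vertices
\begin{align*}
A&:\ (\mh,1),\,(3,1),\,(3,2),\,(0,2),\,(0,-2),\,(3,-2),\,(3,-1),\,(\mh,-1);\\
B_1&:\ (\mh,3),\,(1,3),\,(1,-3),\,(\mh,-3);\\
B_2&:\ (\mh,4),\,(2,4),\,(2,-4),\,(\mh,-4).
\end{align*}
Let $C$ be the tangle drawn in $x\leq\mh$ by the three arcs
\begin{gather*}
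(\mh,3),\,(-1,3),\,(-1,-2),\,(-2,-2),\,(-2,4),\,(\mh,4);\\
(\mh,-1),\,(-3,-1),\,(-3,-3),\,(\mh,-3);\\
(\mh,1),\,(-4,1),\,(-4,-4),\,(\mh,-4).
\end{gather*}
The horizontal strand is on top at $(-2,\pm1)$, $(1,\pm1)$ and $(2,\pm1)$. The
vertical strand is on top at the other eight crossings. Let $\rho$ be the
rotation of space by $\pi$ about the $x$-axis, and put
\[
D=C\cup T,\qquad \Dtau=\rho(C)\cup T .
\]
Thus in $\Dtau$ the horizontal strand is on top at $(-1,\pm1)$ and the vertical
one at $(-2,\pm1)$. Following the arcs shows that each diagram has one
component. These are the knots $K$ and $\Ktau$.

In either diagram the strands along $y=\pm1$ run in opposite directions, and so
do $B_1$ and $B_2$. Hence the crossings fall into seven pairs of opposite sign:
five pairs $(x,\pm1)$, and the pairs $(1,y),(2,y)$ with $y=\pm2$. So each
diagram has seven positive and seven negative crossings.

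The following is an instance of the cabled mutation of \cite{DGST}.

\begin{lemma}\label{lem.mutant}
The knots $K$ and $\Ktau$ are $(2,0)$-mutants.
\end{lemma}

\begin{proof}
To the ball $\{x\leq\mh\}\cup\{\infty\}$ attach a tube around $A$ and a tube
around the band between $B_1$ and $B_2$. This gives a genus 2 handlebody $H$
containing $K$. On each tube take coordinates $(u,w,t)\in D^2\times[-1,1]$,
with $t$ running along the strands, $u$ across them in the plane of the
diagram, and $w$ normal to that plane, so that the strands lie in $w=0$. The
rotation $\rho$ of the ball extends over each tube by
$(u,w,t)\mapsto(u,-w,-t)$. The resulting involution of $H$ preserves
orientation. It has six fixed points on $\partial H$, two on the ball and two
on each tube, so it is hyperelliptic there. It takes $C$ to $\rho(C)$ and each
strand of $T$ to itself.
\end{proof}

\subsection{The all-zero states}\label{sub.states}
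Name the crossings by position, as follows ($D$ on the left, $\Dtau$ on the
right).
\[
\begin{array}{r|ccccc}
y\backslash x&-2&-1&0&1&2\\\hline
2&&&&p_1&e_1\\
1&g_2&f_2&p_3&p_2&e_2\\
-1&r_2&r_1&f_1&e_3&q_2\\
-2&&&&g_1&q_1
\end{array}
\qquad\quad
\begin{array}{r|ccccc}
y\backslash x&-2&-1&0&1&2\\\hline
2&&&&p_1&e_1\\
1&r_2&r_1&p_3&p_2&e_2\\
-1&e_0&f_2&f_1&e_3&q_2\\
-2&&&&g_1&q_1
\end{array}
\]
The 0-smoothing joins north to west and south to east if the horizontal strand
is on top. Otherwise it joins north to east and south to west. Give every
crossing its 0-smoothing, and mark it by a \emph{chord} joining the two
resulting arcs.

In both diagrams we get six circles. Three small ones, $P$, $Q$ and $R$, meet
just the chords $p_i$, $q_i$ and $r_i$ respectively. The other three meet the
chords in the following cyclic orders.
\[
\begin{array}{c|l|l}
 &\multicolumn{1}{c|}{D}&\multicolumn{1}{c}{\Dtau}\\\hline
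X& p_1\,e_1\,e_2\,p_2\,e_3\,f_1\,p_3\,f_2
 & e_0\,r_2\,p_1\,e_1\,e_2\,p_2\,e_3\,f_1\,p_3\,r_1\,f_2\\
Y& g_2\,q_1\,g_1\,e_3\,q_2\,e_2\,e_1
 & q_1\,g_1\,e_3\,q_2\,e_2\,e_1\,e_0\\
Z& f_2\,r_1\,f_1\,g_1\,r_2\,g_2
 & f_2\,f_1\,g_1
\end{array}
\tag{$*$}
\]
Orient $X,Y,Z$ as listed, and $P,Q,R$ counterclockwise. Then each chord
$e_i,f_i,g_i$ lies to the left of both circles it meets, and each chord
$p_i,q_i,r_i$ lies to the right of both. So surgery along any chord respects
the orientations.

Every chord joins two distinct circles. Call two chords \emph{parallel}, and
write $a\parallel b$, if they join the same two circles. There are six parallel
classes:
\[
e:XY,\qquad f:XZ,\qquad g:YZ,\qquad p:XP,\qquad q:YQ,\qquad r:ZR .
\]
They form a triangle with one leaf attached at each corner. From now on we use
only this description and the table $(*)$.

\section{Behavior of the invariants under the mutation}

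We first write out the relevant part of the Khovanov complex, which has the
same form for both diagrams, and then treat the two knots in turn.

\subsection{The complex in quantum degree $-9$}
We follow the conventions of \cite{BN}. A \emph{state} is a set of chords, and
its circles are obtained by surgery along them. A generator is a state with
each circle labelled $v_+$ or $v_-$. The differential adds one chord, and
applies
\[
v_+v_+\mapsto v_+,\qquad v_+v_-,\ v_-v_+\mapsto v_-,\qquad v_-v_-\mapsto0
\]
if two circles merge, or
\[
v_+\mapsto v_+v_-+v_-v_+,\qquad v_-\mapsto v_-v_-
\]
if one circle splits. We account for the usual signs by treating cochains as
alternating functions of the chords.

Since there are seven crossings of each sign, a generator with $n$ chords, $s$
circles and $k$ labels $v_+$ has bidegree
\[
(i,j)=(n-7,\ 2k-s+n-7).
\]
So $j=-9$ means $2k=s-n-2$, and we want the cohomology at $n=2$. The states
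that contribute for $n=1,2,3$ are these.
\[
\begin{array}{c|l|c|c}
n&\text{chords}&s&k\\\hline
1&\text{any chord}&5&1\\
2&\text{a non-parallel pair}&4&0\\
2&\text{a parallel pair}&6&1\\
3&\text{a triangle, or a triple with exactly two parallel}&5&0\\
3&\text{a parallel triple}&7&1
\end{array}
\]
(Parallel chords lie in the annulus between their two circles, so each one
after the first splits a circle. All other triples have $s=3$ and contribute
nothing.)

When $k=0$, the component of a cochain at the state is an integer. When $k=1$,
it is an integer-valued function $\phi$ on the circles of the state, whose
value on a circle is the coefficient of the generator with $v_+$ there. We
regard $\phi$ as a step function on the six original circles. For a chord $c$
outside the state, let $\phi[c]$ be the sum of the values of $\phi$ at the two
ends of $c$. The rules above now say that \emph{a merge along $c$ sends $\phi$
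to the integer $\phi[c]$, while a split leaves functions and integers
unchanged.}

Thus a 1-cochain $\beta$ consists of a function $\beta_a$ for each chord $a$. A
2-cochain $\alpha$ has components $\alpha_{ab}=-\alpha_{ba}$, which are
functions if $a\parallel b$ and integers otherwise. Coboundaries are given by
\begin{equation}\label{eq.d}
(d\beta)_{ab}=
\begin{cases}
\beta_b-\beta_a&\text{if }a\parallel b,\\
\beta_b[a]-\beta_a[b]&\text{otherwise,}
\end{cases}
\end{equation}
and $\alpha$ is a cocycle exactly when
\begin{align}
\alpha_{ab}+\alpha_{bc}&=\alpha_{ac}
 &&\text{if $a,b,c$ are all parallel or form a triangle,}\label{eq.sum}\\
\alpha_{ab}[c]&=\alpha_{ac}-\alpha_{bc}
 &&\text{if $a\parallel b$ and $c$ is not parallel to them.}\label{eq.merge}
\end{align}

\subsection{The jumps of a cocycle}
Let $a,b$ be parallel chords joining circles $U$ and $V$, and write $U_{ab}$
for the oriented arc of $U$ from $a$ to $b$. In the state $\{a,b\}$, the
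circles $U$ and $V$ are replaced by $U_{ab}\cup V_{ba}$ and
$U_{ba}\cup V_{ab}$. For a 2-cochain $\alpha$, define
\[
\lambda_U(a,b)=\alpha_{ab}(U_{ab})-\alpha_{ab}(U_{ba}).
\]
This is the \emph{jump} of $\alpha_{ab}$ as one passes $a$ along $U$. It is
symmetric in $a$ and $b$, and
\begin{equation}\label{eq.flip}
\lambda_V(a,b)=-\lambda_U(a,b).
\end{equation}
All jumps of a coboundary vanish, because $\beta_a$ and $\beta_b$ are constant
on $U\cup V$.

Say that two parallel classes are \emph{interlaced} on $U$ if there are chords
$a,b$ in one and $c,d$ in the other which meet $U$ in the cyclic order
$a,c,b,d$.

\begin{lemma}\label{lem.jump}
For a cocycle $\alpha$, the jump $\lambda_U(a,b)$ depends only on $U$ and the
parallel class of $a,b$. Classes interlaced on $U$ have the same $\lambda_U$.
\end{lemma}

\begin{proof}
If $a,b,c$ are parallel, then $\alpha_{bc}$ has no jump at $a$, so
\eqref{eq.sum} gives $\lambda_U(a,b)=\lambda_U(a,c)$. With symmetry, this proves
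the first claim.

Now let $a,c,b,d$ be as in the definition of interlacing. By \eqref{eq.merge},
\[
\alpha_{ab}[c]-\alpha_{ab}[d]
=\alpha_{ac}-\alpha_{bc}-\alpha_{ad}+\alpha_{bd}
=\alpha_{cd}[b]-\alpha_{cd}[a].
\]
The ends of $c$ and $d$ away from $U$ lie on one circle, on which
$\alpha_{ab}$ is constant. So the left side is $\lambda_U(a,b)$. In the same
way the right side is $\lambda_U(c,d)$.
\end{proof}

\subsection{Vanishing for $K$}\label{sub.vanish}
Let $\alpha$ be a 2-cocycle for $D$. The words $(*)$ contain the subsequences
\[
\begin{array}{lll}
p_1e_1p_2e_3\quad\text{and}&p_2f_1p_3f_2&\text{on }X,\\
f_2r_1f_1r_2\quad\text{and}&r_1g_1r_2g_2&\text{on }Z,\\
g_2q_1g_1q_2\quad\text{and}&q_1e_3q_2e_2&\text{on }Y.
\end{array}
\]
Go once around the triangle, using Lemma~\ref{lem.jump} on each circle and
\eqref{eq.flip} to pass from one circle to the next:
\begin{align*}
\lambda_X(e)=\lambda_X(p)=\lambda_X(f)
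&=-\lambda_Z(f)=-\lambda_Z(r)=-\lambda_Z(g)\\
&=\lambda_Y(g)=\lambda_Y(q)=\lambda_Y(e)=-\lambda_X(e).
\end{align*}
Hence every jump is zero. We now reduce $\alpha$ to zero by subtracting three
coboundaries $d\beta$ in succession. In each step, the values of $\beta$ that
are not mentioned are zero.

\begin{enumerate}
\item[(i)] \emph{Parallel pairs.} Choose a chord $o$ in each class, and put
$\beta_a=\alpha_{oa}$ for the other chords $a$ of that class. As $\alpha_{oa}$
has no jump, this is a function on the circles of the state $\{a\}$. By
\eqref{eq.d} and \eqref{eq.sum}, $d\beta$ agrees with $\alpha$ on parallel
pairs. So we may assume that $\alpha$ vanishes on them. By \eqref{eq.merge},
$\alpha_{ab}$ then depends only on the classes of $a$ and $b$. In the next two
steps $\beta_a$ depends only on the class of $a$, so both properties persist.

\item[(ii)] \emph{The triangle.} Put $\beta_f(Y)=\alpha_{ef}$ and
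$\beta_g(X)=\alpha_{eg}$. On the pairs $ef$, $eg$, $fg$, the values of $d\beta$
are $\alpha_{ef}$, $\alpha_{eg}$ and $\alpha_{eg}-\alpha_{ef}$. The last equals
$\alpha_{fg}$ by \eqref{eq.sum}. So we may assume that $\alpha$ vanishes on
these pairs too.

\item[(iii)] \emph{The leaves.} Order the classes alphabetically. Each
remaining pair $a<b$ has $b\in\{p,q,r\}$. Give $\beta_a$ the value
$-\alpha_{ab}$ on the leaf circle $P$, $Q$ or $R$ belonging to $b$. No other
class meets that circle, so this value affects only the pair $ab$, and
$d\beta=\alpha$.
\end{enumerate}
Therefore $\Kh^{-5,-9}(K)=0$.

\subsection{Non-vanishing for $\Ktau$}\label{sub.cocycle}
Read the words $X$ and $Y$ for $\Dtau$ in $(*)$ as linear orders. For
$U\in\{X,Y\}$, let $\epsilon_U(a,b)$ be $1$ if $a$ precedes $b$ in $U$, be $-1$
if $a$ follows $b$, and be $0$ if they do not both occur in $U$. For
non-parallel chords, put
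\[
\alpha_{ab}=\epsilon_X(a,b)-\epsilon_Y(a,b).
\]
For parallel chords, let $\alpha_{ab}$ be supported on a single circle of the
state $\{a,b\}$:
\begin{itemize}
\item if $a,b$ occur in $X$, it is $2\epsilon_X(a,b)$ on the circle containing
the part of the word $X$ between them;
\item if $a,b$ occur in $Y$, it is $-2\epsilon_Y(a,b)$ on the circle containing
the part of the word $Y$ between them.
\end{itemize}
Both rules apply to the class $e$. They agree, because the $e_i$ occur in
opposite orders in the two words.

We check that $\alpha$ is a cocycle. For a triangle, every $e_i$ precedes every
$f_j$ in $X$ and follows $g_1$ in $Y$. So
$\alpha_{e_if_j}=\alpha_{e_ig_1}=1$ and $\alpha_{f_jg_1}=0$, and \eqref{eq.sum}
holds. A parallel triple belongs to $e$ or $p$, so it occurs in $X$, say in the
order $a,b,c$. Then $b$ splits the support of $\alpha_{ac}$ into the supports
of $\alpha_{ab}$ and $\alpha_{bc}$, and again \eqref{eq.sum} holds.

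For \eqref{eq.merge}, let $a\parallel b$ and let $c$ be in another class. For
$U\in\{X,Y\}$ we have
\[
\epsilon_U(a,c)-\epsilon_U(b,c)=
\begin{cases}
2\epsilon_U(a,b)&\text{if $c$ lies between $a$ and $b$ in the word $U$,}\\
0&\text{otherwise.}
\end{cases}
\]
So $\alpha_{ac}-\alpha_{bc}$ is exactly the contribution to $\alpha_{ab}[c]$ of
the ends of $c$ on $X\cup Y$. Outside $X\cup Y$, the support of $\alpha_{ab}$
is empty, or an arc of a leaf circle, or the arc $Z_{f_2f_1}$. None of these
contains an end of $c$. This proves \eqref{eq.merge}.

Finally, $\lambda_X(e)=2$, so no nonzero multiple of $\alpha$ is a coboundary.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The unreduced statement is Lemma~\ref{lem.mutant} together with Sections
\ref{sub.vanish} and~\ref{sub.cocycle}. The reduced complex is the subcomplex in
which the circle through a base point is labelled $v_-$, with $j$ raised by
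one. For a knot, its homology does not depend on the base point. In our
notation, the condition is that all functions vanish at that point. For $D$,
put the base point on $Z$; if $\alpha$ is reduced, then so are the three
cochains $\beta$ of Section~\ref{sub.vanish}. For $\Dtau$, put it at the start
of the word $X$; then the cocycle of Section~\ref{sub.cocycle} is reduced.
\end{proof}

\begin{remark}
The argument works over any field in which $2\neq0$. Some such restriction is
needed, since Moore and Starkston report that $14^n_{22185}$ and
$14^n_{22589}$ have the same homology mod 2 \cite{MS}.
\end{remark}

\subsection{Proof of Proposition~\ref{prop.same}}
Mutation in a genus 2 handlebody preserves the signature \cite{CL}, the colored
Jones polynomials \cite{MT,CL,MR}, and the volume (Gromov norm) of the exterior
\cite{Ru}. This leaves the HOMFLY-PT and Kauffman polynomials.

Rotating all of $\Dtau$ shows that $\Ktau$ is also $C\cup\rho(T)$. The tangle
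$T$ is obtained from $T_0=A\cup B_1$ by doubling $B_1$, and each half $y\geq0$,
$y\leq0$ of $T_0$ is a rational tangle with three crossings. Switching or
smoothing the crossing $(0,1)$ turns the upper half into a full twist of its
two strings, or into two untwisted strings with a meridian circle around $B_1$.
In each case $T_0$ becomes a rational tangle, possibly with a meridian added.
Such a tangle is isotopic, relative to its ends, to its image under $\rho$. The
same holds with orientations if we reverse all of them after applying $\rho$.
These isotopies survive the doubling of $B_1$, since $B_1$ has writhe zero on
both sides.

Now apply either skein relation to $C\cup T$ at $(0,1)$, and to
$C\cup\rho(T)$ at the image of that crossing. By the above, all the other terms
of the two relations agree, and so do the writhes. Hence the polynomials of $K$
and $\Ktau$ agree. \qed

\subsection{Locating the knots in the tables}\label{sub.names}
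It remains to supply the Knotscape names. Both diagrams are connected and prime
and have no nugatory crossings. They are also semi-adequate, which means that no
chord joins a circle to itself. A knot with such a diagram is prime
\cite{Oz}, \cite[Cor.~3.21]{FKP}. So $K$ and $\Ktau$ appear in the tables of
prime knots with at most 14 crossings.

From the census in \cite[Sec.~3.10]{DGST} we take only the following fact.
\begin{quote}
Leaving aside $\{14^n_{22185},14^n_{22589}\}$ and its mirror image, two prime
knots with at most 14 crossings which share their signature, volume, HOMFLY-PT
polynomial and Kauffman polynomial also share their Khovanov homology.
\end{quote}
This statement says nothing about the homology of the excluded pair. By
Theorem~\ref{thm.main} and Proposition~\ref{prop.same}, $\{K,\Ktau\}$ must be
that pair or its mirror image. Mirroring only dualizes the Khovanov complex, so
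in either case the theorem distinguishes $14^n_{22185}$ from $14^n_{22589}$.

As a check, in bidegree $(-5,-9)$ the tables of \cite{DGST} list the group $0$
for $14^n_{22185}$ and $\mathbb Z$ for $14^n_{22589}$. For a reader who prefers
to look the knots up directly, the Dowker--Thistlethwaite codes of our diagrams
are
\begin{align*}
D&:\quad 6,\,-24,\,18,\,-12,\,26,\,-16,\,20,\,-8,\,2,\,-28,\,14,\,-4,\,10,\,-22;\\
\Dtau&:\quad 6,\,-16,\,26,\,-12,\,18,\,-24,\,-22,\,-4,\,10,\,-14,\,28,\,-8,\,2,\,20.
\end{align*}
Here we start eastward from $(\mh,1)$, and an even label is positive when it
is an overpass.

\begin{thebibliography}{DGST}

\bibitem[AP]{AP} M.~M. Asaeda and J.~H. Przytycki, \emph{Khovanov homology:
torsion and thickness}, in Advances in Topological Quantum Field Theory,
Kluwer, 2004, 135--166.

\bibitem[BN]{BN} D.~Bar-Natan, \emph{On Khovanov's categorification of the
Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

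\bibitem[Ch]{Ch} Z.~Cheng, \emph{Khovanov and knot Floer homology of fibered
positive links}, arXiv:2610.16539.

\bibitem[CL]{CL} D.~Cooper and W.~B.~R. Lickorish, \emph{Mutations of links in
genus 2 handlebodies}, Proc. Amer. Math. Soc. \textbf{127} (1999), 309--314.

\bibitem[DL]{DL} O.~T. Dasbach and X.-S. Lin, \emph{On the head and the tail of
the colored Jones polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.

\bibitem[DGST]{DGST} N.~M. Dunfield, S.~Garoufalidis, A.~Shumakovitch and
M.~Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation},
New York J. Math. \textbf{16} (2010), 99--123; arXiv:math/0607258.

\bibitem[FKP]{FKP} D.~Futer, E.~Kalfagianni and J.~Purcell, \emph{Guts of
surfaces and the colored Jones polynomial}, Lecture Notes in Math. 2069,
Springer, 2013.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{A categorification of the Jones
polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

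\bibitem[KWZ]{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{On mutation
invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem[MS]{MS} A.~Moore and L.~Starkston, \emph{Genus two mutant knots with
the same dimension in knot Floer and Khovanov homologies}, arXiv:1204.2524.

\bibitem[MR]{MR} H.~R. Morton and N.~Ryder, \emph{Invariants of genus 2
mutants}, arXiv:0708.0514.

\bibitem[MT]{MT} H.~R. Morton and P.~Traczyk, \emph{The Jones polynomial of
satellite links around mutants}, in Braids, Contemp. Math. \textbf{78} (1988),
587--592.

\bibitem[Oz]{Oz} M.~Ozawa, \emph{Essential state surfaces for knots and links},
J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\bibitem[PSa]{PSa} J.~H. Przytycki and R.~Sazdanovi\'c, \emph{Torsion in
Khovanov homology of semi-adequate links}, arXiv:1210.5254.

\bibitem[PSi]{PSi} J.~H. Przytycki and M.~Silvero, \emph{Geometric realization
of the almost-extreme Khovanov homology of semiadequate links},
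arXiv:1807.03727.

\bibitem[Ru]{Ru} D.~Ruberman, \emph{Mutation and volumes of knots in $S^3$},
Invent. Math. \textbf{90} (1987), 189--215.

\bibitem[St]{St} A.~Stoimenow, \emph{Non-triviality of the Jones polynomial and
the crossing numbers of amphicheiral knots}, arXiv:math/0606255.

\bibitem[ST]{ST} A.~Stoimenow and T.~Tanaka, \emph{Mutation and the colored
Jones polynomial}, with an appendix by D.~Matei, arXiv:math/0607794.

\bibitem[We]{We} S.~M. Wehrli, \emph{Khovanov homology and Conway mutation},
arXiv:math/0301312.

\end{thebibliography}

\end{document}
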